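# From scalar hair to collapse: the maximum mass of neutron stars in shift-symmetric Gauss–Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a linear coupling $\lambda$ between a scalar field and the Gauss–Bonnet invariant lowers the maximum mass of non-rotating neutron stars. The proof is non-perturbative. It covers every non-decreasing equation of state with standard low-density behaviour, including those with phase transitions. Any star on the branch connected to General Relativity obeys $M\le M_{\rm TOV}(1-256\pi\lambda^2M^2/R^6)^{3/2}$, where $M_{\rm TOV}$ is the general-relativistic maximum mass for the same matter. We also derive an exact formula for the shift of the maximum. These results establish the static counterpart of the enhanced collapse recently seen in merger simulations.

## I. Introduction

Gravitational waves from binary neutron star (BNS) mergers [2] probe gravity at high curvature and in the presence of matter. One of the clearest features of a merger is whether its remnant collapses. In General Relativity (GR), the threshold for prompt collapse is closely correlated with the maximum mass $M_{\rm TOV}$ of a non-rotating star [3]. It is therefore important to know how a new field changes this mass.

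Einstein–scalar–Gauss–Bonnet (EsGB) gravity is a natural setting for the question. In its shift-symmetric version, black holes carry a scalar monopole [4] and neutron stars (NSs) do not [5]. Well-posed formulations [6, 7] have made non-linear BNS evolutions possible [1, 8]. Aresté Saló, Aguilera-Miret, Bezares and Sotiriou [1] found a binary whose remnant survives in GR but collapses in EsGB gravity. They attributed this to angular momentum removed by the scalar. Their evidence concerns one equation of state (EoS) and two couplings, and they left the size of the threshold shift open.

For static stars, Pani et al. [9] found numerically that the maximum mass decreases with the coupling for several EoS. Later perturbative and numerical studies agree [10–12]. Minamitsuji and Tsujikawa [13] derived the conditions for existence and local stability at the stellar centre. Recent work has addressed the sign of the Gauss–Bonnet invariant inside GR stars [14] and new scalarised branches [15]. To our knowledge, the reduction of the maximum mass has not been proved for a general EoS, even at leading order in the coupling.

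In this work we prove it at finite coupling, with an explicit gap. From any EsGB star we construct a heavier GR star made of the same matter. We then express the shift of the maximum mass through the energy of the scalar field. The results concern static, spherical stars, and we do not determine the dynamical threshold for a rotating remnant.

We use signature $(-,+,+,+)$ and set $G=c=1$. A prime denotes $d/dr$.

## II. Theory

With the normalisation of Ref. [1], the action is

$$
S=\int d^4x\sqrt{-g}\Big[\frac{\mathcal R}{16\pi}-\frac12(\nabla\phi)^2+\lambda\phi\,\mathcal L_{\rm GB}\Big]+S_{\rm matter},\tag{1}
$$

where $\mathcal R$ is the Ricci scalar and $\lambda\neq0$. We take $\phi=\phi(r)$, a perfect fluid with energy density $\epsilon$ and pressure $P$, and

$$
ds^2=-e^{2\nu}dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2,\qquad B\equiv e^{-2\Lambda}=1-\frac{2m}{r}.\tag{2}
$$

For a smooth centre, the scalar equation integrates exactly to $\phi'=16\lambda m\nu'/r^3$. We introduce

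$$
\kappa=128\pi\lambda^2,\quad \beta=\frac{2m}{r^3},\quad \gamma=\frac{B\nu'}{r},\quad \tau=\frac{1-B}{B},\quad x=r\nu',\tag{3}
$$

and the dimensionless combinations

$$
w=4\kappa\beta\gamma,\quad q=2\kappa\beta^2,\quad y=\frac{\tau w}{2}=qx,\quad U=1-w+\frac y2.\tag{4}
$$

Note that $wm=rBy$. The exact structure equations, derived in Appendix A, are

$$
U\nu'=a(r,m,P)\equiv\frac{m+4\pi r^3P}{r(r-2m)},\tag{5}
$$

$$
[(1-w)m]'=4\pi r^2\epsilon+wm\big(\tfrac12\nu'+\Lambda'\big),\tag{6}
$$

$$
P'=-(\epsilon+P)\nu'.\tag{7}
$$

For $\lambda=0$ they are the Tolman–Oppenheimer–Volkoff (TOV) equations. They can be solved for the highest derivatives wherever

$$
D\equiv(1-w)(1-3w)+wy-q\tag{8}
$$

is non-zero.

## III. Stellar models and set-up

We assume only that $\epsilon(P)$ is positive and non-decreasing for $P>0$, and that

$$
\epsilon(P)/P^{3/4}\to\infty\qquad\text{as }P\to0^+.\tag{9}
$$

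Condition (9) holds for self-bound matter and for any crust whose outermost adiabatic index exceeds $4/3$. Density jumps are allowed, and the sound speed is unrestricted.

A *star* is a solution of (5)–(7), almost everywhere (a.e.), with the following properties:

- $m$, $\nu'$ and $P$ are locally Lipschitz for $r>0$, and $r>2m$.
- $P>0$ for $r<R$, while $P=\epsilon=0$ for $r\ge R$.
- $m\to M$ as $r\to\infty$.
- $\beta$, $\gamma$ and $P$ have finite central limits, labelled by a subscript $c$.

We call a star *regular* if

$$
\beta_c,\gamma_c>0,\qquad w_c<\tfrac13,\qquad D_c>0.\tag{10}
$$

This condition involves the centre alone, and it selects the whole branch connected to GR. To see this, evaluate (5) and (6) at $r=0$. They give $\beta_c(1-w_c)=8\pi\epsilon_c/3$ and

$$
\frac{w_c(1-w_c)^3}{1+3(1-w_c)P_c/\epsilon_c}=2\kappa\Big(\frac{8\pi\epsilon_c}{3}\Big)^2.\tag{11}
$$

The left-hand side has logarithmic derivative $D_c/[w_c(1-w_c)^2]$ with respect to $w_c$. The root that starts at $w_c=0$ therefore continues until $D_c=0$, which happens before $w_c=1/3$. This is also the range in which Ref. [13] finds the centre free of ghost and gradient instabilities.

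We write $M_{\max}(\lambda)$ for the supremum of $M$ over regular stars. We write $M_{\rm TOV}$ for the supremum over GR stars with the same EoS, and assume it is finite.

## IV. Shift-symmetric EsGB neutron stars

**Theorem 1.** *Consider a regular EsGB star of mass $M$, radius $R$ and central pressure $P_c$, and define*

$$
\eta=\inf_{0<r\le R}\frac{(1+7B)\,q}{4}=512\pi\lambda^2\inf_{0<r\le R}\frac{m^2}{r^6}\Big(4-\frac{7m}{r}\Big).\tag{12}
$$

*Then $256\pi\lambda^2M^2/R^6\le\eta<1$. Moreover, there is a GR star with the same EoS whose central pressure is at most $P_c$ and whose mass and radius satisfy*

$$
M_*=\frac{M}{(1-\eta)^{3/2}},\qquad R_*\ge\frac{R}{(1-\eta)^{1/2}}.\tag{13}
$$

**Corollary.** *Every regular star obeys*

$$
M\le M_{\rm TOV}\Big(1-\frac{256\pi\lambda^2M^2}{R^6}\Big)^{3/2}.\tag{14}
$$

*In terms of the GR mass–radius curve alone,*

$$
M_{\max}(\lambda)\le\sup_{\text{GR stars}}M_*\Big(1-\frac{256\pi\lambda^2M_*^2}{R_*^6}\Big)_+^{3/2}<M_{\rm TOV},\tag{15}
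$$

*where $(\cdot)_+$ is the positive part.*

The coefficient in (12) cannot be increased, as the weak-field example in Appendix D shows.

The proof uses two lemmas. The first, proved in Appendix B, shows that the central conditions control the entire star. Let $m_\epsilon(r)=\int_0^r4\pi r'^2\epsilon\,dr'$.

**Lemma 1.** *A regular star has the following properties for all $r>0$.*

*(a) $\beta$ and $\gamma$ are positive, and $\beta$ is decreasing. Also $w\le w_c$, $\;q\le wU<2/9$ and $D\ge D_c$.*

*(b) $m_\epsilon\le(1-w)m$.*

*(c) $B>1/25$ and $U\le5/3$.*

In particular, the structure equations cannot degenerate away from the centre.

The second lemma, proved in Appendix C, belongs to GR. It says that a configuration with excess density and excess pressure support can be relaxed to an equilibrium of the same mass. It is in the spirit of the classical mass bounds [17].

**Lemma 2.** *Let $\bar m$ and $\bar P$ be Lipschitz on $[0,\bar R]$. Suppose that $\bar m(0)=0$, that $2\bar m<r$ for $r>0$, and that $\bar P>0$ except for $\bar P(\bar R)=0$. Suppose also that, a.e.,*

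$$
\bar\epsilon\equiv\frac{\bar m'}{4\pi r^2}\ge\epsilon(\bar P),\qquad -\bar P'\ge(\bar\epsilon+\bar P)\,a(r,\bar m,\bar P).\tag{16}
$$

*Then there is a GR star with EoS $\epsilon(P)$, mass $\bar m(\bar R)$, radius at least $\bar R$ and central pressure at most $\bar P(0)$.*

**Proof of Theorem 1.** We keep the pressure profile of the EsGB star and replace the effect of the scalar on the mass by extra fluid.

*Step 1: an auxiliary mass.* Define

$$
\tilde m=(1-w)m-\tfrac12rBy^2,\qquad\text{so that}\qquad 1-\frac{2\tilde m}{r}=B(1+y)^2.\tag{17}
$$

The structure equations imply (Appendix A)

$$
\tilde m'+4\pi r^2P=4\pi r^2(1+y)(\epsilon+P)-\tfrac12Bxy\,(1-2w-q).\tag{18}
$$

By Lemma 1(a), $2w+q<8/9$, so the last term is negative. Outside the star, $\tilde m$ therefore decreases. Its limit is $M$, because $wU=q\to0$ and $U>2/3$ there. Hence $m(R)\ge\tilde m(R)\ge M$.

Since $\beta$ decreases, $m/r^3\ge M/R^3$ throughout the star. Together with $0<B<1$ and $q<2/9$, this gives the stated bounds on $\eta$.

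*Step 2: a trial configuration.* For $0\le r\le R$, set

$$
d(r)=\max\Big\{0,\ \inf_{r'\ge r}\,[\tilde m(r')-m_\epsilon(r')]\Big\},\qquad \bar m=m_\epsilon+d,\tag{19}
$$

where the infimum includes the exterior. The function $d$ is Lipschitz and non-decreasing, with $d(0)=0$. Thus $\bar\epsilon\equiv\bar m'/4\pi r^2\ge\epsilon$.

Lemma 1(b) at infinity gives $m_\epsilon(R)\le M$. Step 1 then gives $\bar m(R)=M$. Using Lemma 1(b) again,

$$
\bar m\le\max\{m_\epsilon,\tilde m\}\le(1-w)m.\tag{20}
$$

The running infimum in (19) is locally constant wherever it lies strictly below $\tilde m-m_\epsilon$. So at almost every radius one of two cases holds:

- **Case A:** $d'=0$. Then $\bar\epsilon=\epsilon$, and (20) gives $1-2\bar m/r\ge B(1+2y)$.
- **Case B:** $\bar m=\tilde m$ and $\bar m'=\tilde m'$. Then $1-2\bar m/r=B(1+y)^2$, and (18) gives $\bar\epsilon+P\le(1+y)(\epsilon+P)$.

*Step 3: the support margin.* From (5), (20) and $wm=r^2Bq\nu'$,

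$$
0<\bar m+4\pi r^3P\le r^2B\,(U-q)\,\nu'.\tag{21}
$$

Define

$$
\Delta=1-\frac{2\bar m}{r}-\frac{\bar\epsilon+P}{\epsilon+P}\,B\,(U-q).\tag{22}
$$

We claim that $\Delta\ge(1+7B)q/4\ge\eta$.

In case A,

$$
\Delta\ge B\big(w+\tfrac32y+q\big)=\tfrac14(3+B)w+Bq.
$$

Since $q\le wU$, it suffices to check that $(1+3B)U\le3+B$. For $B\ge1/5$ this holds because $U\le1$. For $B<1/5$, Lemma 1(c) gives $(1+3B)U<8/3$.

In case B,

$$
\Delta\ge B(1+y)\big(w+\tfrac12y+q\big)=(1+y)\big[\tfrac14(1+3B)w+Bq\big].
$$

The claim follows from $(1+y)w\ge Uw\ge q$.

Combining $\Delta\ge\eta$ with (7) and (21), we obtain $2\bar m<(1-\eta)r$ and

$$
-P'\ge(\bar\epsilon+P)\,\frac{\bar m+4\pi r^3P}{r\,[(1-\eta)r-2\bar m]}.\tag{23}
$$

The first of these inequalities holds at every radius in $(0,R]$, by continuity and because $B(U-q)$ is positive and continuous.

*Step 4: rescaling.* Put $\hat r=r/(1-\eta)^{1/2}$ and $\hat m=\bar m/(1-\eta)^{3/2}$. This leaves $\bar\epsilon$ unchanged and turns (23) into the second inequality of (16) for $(\hat r,\hat m,P)$. Lemma 2 then supplies the GR star in (13). ∎

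**Proof of the Corollary.** Equation (14) follows from $M_*\le M_{\rm TOV}$. Equation (13) implies $M_*/R_*^3\le M/R^3$, which gives the first inequality in (15). The second is strict because GR stars with $M_*\ge M_{\rm TOV}/2$ have bounded radii (end of Appendix C). ∎

Thus an EoS that is too soft to support an observed mass in GR cannot be rescued by the coupling. Every GR upper bound on the mass of a non-rotating star also holds for regular EsGB stars.

## V. Shift of the threshold

We now determine the size of the shift. Define the specific enthalpy $h=\exp\int_0^PdP/(\epsilon+P)$ and the rest-mass density $\rho=(\epsilon+P)/h$. With $\nu(\infty)=0$, Eq. (7) says that $\mu=he^\nu=e^{\nu(R)}$ is constant in the star. The baryon mass and the redshifted gradient energy of the scalar are

$$
M_b=\int_0^R4\pi r^2\rho\,e^\Lambda dr,\qquad W=2\pi\int_0^\infty r^2e^{\nu-\Lambda}\phi'^2dr.\tag{24}
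$$

**Proposition 2.** *Consider a family of regular stars that depends smoothly on $(P_c,\lambda^2)$, with the usual fall-off at infinity. Then*

$$
dM=\mu\,dM_b-W\,d\ln\lambda^2.\tag{25}
$$

*Suppose that $M$ has a non-degenerate maximum in $P_c$ at which $\partial\mu/\partial P_c\ne0$. Then its position in mass moves according to*

$$
\lambda^2\frac{dM^{\rm turn}}{d\lambda^2}=\mu\frac{\partial W}{\partial\mu}-W,\qquad \lambda^2\frac{dM_b^{\rm turn}}{d\lambda^2}=\frac{\partial W}{\partial\mu},\tag{26}
$$

*where the partial derivatives are taken at fixed $\lambda$.*

**Proof.** We follow the standard variational treatment of stellar equilibria [19]. Vary the reduced Lagrangian $L$ of Eq. (A1) along the family. The Euler–Lagrange terms vanish. What remains is the boundary term from $m'$ and the explicit dependence on $\mu$ and $\lambda^2$:

$$
dL=dM+M_b\,d\mu+W\,d\ln\lambda^2.
$$

Integrating (A2) over $r$ gives $L=\int4\pi r^2e^{\nu+\Lambda}(\epsilon+P)\,dr=\mu M_b$. This proves (25).

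Now use $\mu$ and $\ell=\ln\lambda^2$ as coordinates. Equation (25) reads $d(M-\mu M_b)=-M_b\,d\mu-W\,d\ell$. Equality of mixed derivatives gives $\partial_\ell M_b=\partial_\mu W$, and hence $\partial_\ell M=\mu\,\partial_\mu W-W$. At the maximum, $\partial_\mu M=\partial_\mu M_b=0$, so these partial derivatives equal the total ones. ∎

At leading order only GR solutions are needed. If the family extends smoothly to $\lambda=0$, then $W=\lambda^2W_1+O(\lambda^4)$, where

$$
W_1=512\pi\int_0^\infty e^{\nu-\Lambda}\,\frac{m^2(m+4\pi r^3P)^2}{r^6(r-2m)^2}\,dr\tag{27}
$$

is evaluated on a TOV star. Since $\mu^2=1-2M/R$ in GR, the turning point at $M_{\rm TOV}$ moves to

$$
M^{\rm turn}=M_{\rm TOV}+\lambda^2\Big[\frac{R(R-2M)}{M}\frac{dW_1}{dR}-W_1\Big]+O(\lambda^4).\tag{28}
$$

The derivative is taken along the GR sequence at its maximum mass. The sign of the bracket is not evident from this expression, but (14) shows that it is at most $-384\pi M^3/R^6$.

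To indicate the scale, consider a star with $M=2.2M_\odot$, $R=10$ km and $m/r\le0.35$ throughout. Equation (12) and $m/r^3\ge M/R^3$ give

$$
\eta\ge0.125\,(\lambda/M_\odot^2)^2.
$$

For the larger coupling in Ref. [1], $\lambda=0.2M_\odot^2$, the same EoS then supports a GR star at least $0.75\%$ heavier. The binary that collapses in Ref. [1] lies about $1.5\%$ below the GR threshold quoted there. The two numbers refer to different thresholds. Their similar size suggests, but does not prove, that the loss of static support contributes appreciably to that collapse.

## VI. Conclusions

We have proved that shift-symmetric EsGB gravity lowers the maximum mass of non-rotating neutron stars. The result holds for either sign of the coupling, on the whole branch connected to GR, and for every EoS in the class of Sec. III. It turns a trend found in individual models [9–12] into a theorem with an explicit gap. Equations (26) and (28) give the size of the shift.

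The effect involves neither rotation nor radiation. It is therefore distinct from the angular-momentum loss proposed in Ref. [1], and the two mechanisms may act together in a merger.

Three questions remain open. We have not extended the inequality to differentially rotating remnants, which would be needed to address prompt collapse directly. We have a formula for the shift of the maximum baryon mass, but no general proof of its sign. Finally, our argument relies on the first integral of the scalar equation, so it does not cover the quadratic-type couplings responsible for scalarisation.

## Appendix A: Formulation

For the metric (2),

$$
\sqrt{-g}\,\mathcal L_{\rm GB}=-16\sin\vartheta\,\big(e^{\nu-\Lambda}m\nu'/r\big)',
$$

a known total-derivative form (see, e.g., Ref. [14]). After integrating over angles and by parts, the scalar terms in (1) become

$$
e^{\nu-\Lambda}\big(-2\pi r^2\phi'^2+64\pi\lambda\,\phi'm\nu'/r\big).
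$$

The scalar equation says that the derivative of this expression with respect to $\phi'$ is constant. The constant vanishes at a smooth centre, which gives $\phi'=16\lambda m\nu'/r^3$. Since this value is a stationary point in $\phi'$, substituting it does not alter the metric equations.

We describe the fluid by $P(h)$, with $dP/dh=\rho$ and $P=0$ for $h\le1$. The reduced Lagrangian is then

$$
L=\int_0^\infty\Big\{e^{\nu+\Lambda}\big[m'+4\pi r^2P(\mu e^{-\nu})\big]+\mathcal W\Big\}dr,\tag{A1}
$$

$$
\mathcal W=\frac{4\kappa\,e^{\nu-\Lambda}m^2\nu'^2}{r^4}=\tfrac12e^{\nu+\Lambda}wm\nu'.
$$

Note that $\int\mathcal W\,dr=W$. Varying $m$ gives $\nu'=a+(w-y/2)\nu'$, which is (5). Varying $\nu$ gives

$$
e^{\nu+\Lambda}(m'-4\pi r^2\epsilon)+\mathcal W=(e^{\nu+\Lambda}wm)',\tag{A2}
$$

which is (6). The angular equation follows from the Bianchi identity.

**Derivative identities.** Set

$$
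u=\frac{r\beta'}{\beta},\quad v=\frac{r\gamma'}{\gamma},\quad \theta=\frac{\beta}{2\gamma},\quad E=\frac{8\pi\epsilon}{\beta}.
$$

Then $q=w\theta$, $x=\tau/2\theta$, and

$$
rw'=w(u+v),\qquad r\Lambda'=\tfrac12\tau(2+u),\qquad r\tau'=\tau(1+\tau)(2+u).
$$

Equation (6) becomes

$$
(1-2w-y)u-wv=E-3(1-w)+2y+\frac{y}{2\theta}.\tag{A3}
$$

Equation (5) reads $2\gamma U=\beta+8\pi P$. Differentiating it and using (7),

$$
(1-2w+y)v+\big(y+\tfrac12\tau y-w-\theta\big)u=-\frac\tau2\Big(E-1+\frac U\theta\Big)-y(1+\tau).\tag{A4}
$$

Adding $\tau/2$ times (A3) to (A4) eliminates $E$:

$$
(1-2w)v+(1-w)\,r(\nu'+\Lambda')=(w+\theta)u.\tag{A5}
$$

Adding $w$ times (A5) to $(1-2w)$ times (A3) eliminates $v$:

$$
Du=(1-2w)\big[E-3(1-w)\big]-2wy-\frac{y}{2\theta}.\tag{A6}
$$

**Derivation of (18).** Let $\Pi=r\sqrt B(1+y)$. Using $wm=rBy$, Eq. (6) is equivalent to

$$
2\sqrt B\,\Pi'=1+B-8\pi r^2\epsilon-Bxy.
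$$

Since $2\tilde m=r-\Pi^2/r$, it follows that

$$
2\tilde m'=8\pi r^2(1+y)\epsilon+y\big[B(1+y)(1+x)-1\big].
$$

Equation (5) gives $1+8\pi r^2P=B(1+2xU)$. With $y=qx$, the square bracket therefore equals $8\pi r^2P-Bx(1-2w-q)$. This proves (18).

## Appendix B: Interior estimates

**Proof of Lemma 1(a) and (b).** By (6),

$$
J(r)\equiv(1-w)m-m_\epsilon=\int_0^rwm\big(\tfrac12\nu'+\Lambda'\big)dr'.\tag{B1}
$$

Near the centre, (10) and (A6) show that $u$ is bounded. Hence $J=O(r^5)$, so $E\to3(1-w_c)$, and (A6) gives $u\to0$. Thus $\Lambda'>0$ and $J>0$ for small $r$.

Let $(0,r_*)$ be the largest interval on which

$$
\beta>0,\quad\gamma>0,\quad D>0,\quad J>0,\quad w<\tfrac12.\tag{B2}
$$

We show that $r_*=\infty$.

On this interval $\nu'>0$, so $P$ and $\epsilon$ are non-increasing. Therefore

$$
\tfrac{4\pi}{3}r^3\epsilon\le m_\epsilon<(1-w)m.
$$

This is the inequality $E<3(1-w)$, so $u<0$ by (A6). Hence $\beta$ and $q$ decrease. By (5), so does

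$$
\Sigma\equiv wU=2\kappa\beta(\beta+8\pi P).\tag{B3}
$$

Clearly $q\le\Sigma$, and

$$
w(1-w)\le\Sigma\le w_c(1-w_c)<\tfrac29.
$$

Since $w<1/2$, we obtain $w\le w_c$. Equation (8) then gives $D\ge D_c$.

It remains to control $J$, although $\Lambda'$ can be negative. The quadratic equation $w+(\tau/4-1)w^2=\Sigma$ has only one root in $(0,1/2)$, namely

$$
w=\frac{2\Sigma}{1+\sqrt{1+(\tau-4)\Sigma}}.\tag{B4}
$$

Put $s=1-B$, so that $m=s^{3/2}/(2\sqrt\beta)$ and $\Lambda'=s'/[2(1-s)]$. Then $wm\Lambda'=f(r,s(r))\,s'$, where

$$
f(r,\sigma)=\frac{\sigma^{3/2}}{2(1-\sigma)}\,\frac{\sqrt{2\kappa(\beta+8\pi P)}}{\Sigma^{-1/2}+\big[\Sigma^{-1}-4+\sigma/(1-\sigma)\big]^{1/2}}.
$$

Here $\beta$, $P$ and $\Sigma$ are evaluated at $r$. All three are non-increasing, and $\Sigma^{-1}>4$. So for each $\sigma\in[0,1)$, $f$ is non-negative and non-increasing in $r$. The function

$$
\Phi(r)=\int_0^{s(r)}f(r,\sigma)\,d\sigma\ge0
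$$

therefore satisfies $\Phi(0)=0$ and $\Phi'\le wm\Lambda'$. Inserting this in (B1),

$$
J(r)\ge\tfrac12\int_0^rwm\nu'\,dr'>0.\tag{B5}
$$

Suppose that $r_*$ is finite. By continuity, $w\le w_c$, $D\ge D_c$ and $J>0$ at $r_*$. Then $(1-w)m=m_\epsilon+J$ gives $\beta>0$ there, and $2\gamma U=\beta+8\pi P$ gives $\gamma>0$. All the conditions (B2) hold at $r_*$, which contradicts maximality. This proves (a) and (b).

**Proof of Lemma 1(c).** We adapt Buchdahl's argument [16]. Define

$$
\Gamma=(1-w)e^{\nu+\Lambda}\gamma=(1-w)\sqrt B\,(e^\nu)'/r.
$$

Equation (A5) is equivalent to $\Gamma'=\tfrac12e^{\nu+\Lambda}\beta'$, so $\Gamma$ decreases. For $r'\le r$ we therefore have

$$
(e^\nu)'(r')\ge\frac{\Gamma(r)\,r'}{\sqrt{1-\beta(r)r'^2}}.
$$

Integrating from $0$ to $r$ gives $e^\nu\ge\Gamma(1-\sqrt B)/\beta$. Since $\theta\le U$ by (5),

$$
(1-w)(1-\sqrt B)\le2U\sqrt B.\tag{B6}
$$

If $B=1/25$ at some radius, then $U=1+5w$ there, and (B6) requires $w\ge1/7$. This gives $\Sigma\ge12/49>2/9$, a contradiction. As $B=1$ at the centre, $B>1/25$ everywhere.

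Finally, $\tau<24$ and (B4) give

$$
U=\tfrac12\Big[1+\sqrt{1+(\tau-4)\Sigma}\Big]\le\tfrac12\Big[1+\sqrt{1+\tfrac{40}{9}}\Big]=\tfrac53.\qquad∎
$$

## Appendix C: Comparison with general-relativistic stars

We prove Lemma 2 by monotone iteration, the standard method of sub- and supersolutions [18]. The independent variable is $m\in[0,\bar M]$, with $\bar M=\bar m(\bar R)$, and a dot denotes $d/dm$.

A *profile* is an absolutely continuous, non-decreasing function $r(m)$ with $r>2m$ for $m>0$. Given a profile, let $P[r]$ solve

$$
-\dot P=F+Q\,\dot r,\qquad P(\bar M)=0,\qquad F=\frac{a}{4\pi r^2},\quad Q=Pa,\tag{C1}
$$

integrated towards smaller $m$. The solution is positive for $m<\bar M$.

Since $\bar m'>0$ a.e., the inverse $r_0(m)$ of $\bar m$ is a profile. By (16) and the comparison principle for scalar ordinary differential equations, $P[r_0]$ exists on $(0,\bar M]$ and is at most $\bar P$.

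**Larger profiles have lower pressure.** Let $r_a\le r_b$ be profiles, and suppose that $P[r_a]$ exists on $(0,\bar M]$. Work on $[m_1,\bar M]$ with $m_1>0$. Set

$$
\xi=r_b-r_a\ge0,\qquad r_t=r_a+t\xi,\qquad \Xi=\partial_tP[r_t]+Q\xi.
$$

Differentiating (C1) with respect to $t$ gives

$$
\dot\Xi=-(F_P+Q_P\dot r_t)\,\Xi+C\xi,\qquad \Xi(\bar M)=0,\tag{C2}
$$

where subscripts on $F$ and $Q$ denote partial derivatives and $C=Q_m-F_r+QF_P-FQ_P$. Explicitly,

$$
4\pi r^2C=\frac{2a}{r}-a_r+4\pi r^2Pa_m-a^2=\frac{2a}{r}+\frac{2m}{r^2(r-2m)}+a^2>0.\tag{C3}
$$

Hence $\Xi\le0$, and so $\partial_tP\le0$. The solutions stay between $0$ and $P[r_a]$, so they exist for all $t\in[0,1]$. We conclude that $P[r_b]\le P[r_a]$.

**Iteration.** Define

$$
P_n=P[r_n],\qquad r_{n+1}^3(m)=\frac{3}{4\pi}\int_0^m\frac{dm'}{\epsilon(P_n(m'))}.
$$

The first inequality in (16) and $P_0\le\bar P$ give $r_1\ge r_0$. Since $\epsilon$ is non-decreasing, induction shows that $r_n$ increases and $P_n$ decreases with $n$.

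The profiles stay bounded. If $r_n\le L$, then (C1) gives $-\dot P_n\ge m/4\pi L^4$, so $P_n\ge(\bar M^2-m^2)/8\pi L^4$. Therefore

$$
r_{n+1}^3\le\frac{3}{4\pi}\int_0^{\bar M}\frac{dm}{\epsilon\big((\bar M^2-m^2)/8\pi L^4\big)}=o(L^3)\qquad(L\to\infty).\tag{C4}
$$

The last step uses (9) and the integrability of $(\bar M^2-m^2)^{-3/4}$. For a sufficiently large $L\ge\bar R$, all the $r_n$ are thus bounded by $L$.

The sequences converge monotonically to limits $r_\infty\ge r_0$ and $P_\infty\le\bar P$. The bound on $\dot P_n$ makes $P_\infty$ strictly decreasing. It therefore meets the discontinuities of $\epsilon$ at no more than countably many values of $m$, and $\epsilon(P_n)\to\epsilon(P_\infty)$ a.e.

By dominated convergence, we can pass to the limit in the iteration and, on each $[m_1,\bar M]$, in the integrated form of (C1). The limit satisfies $\dot r=1/4\pi r^2\epsilon$ and (C1), which are the TOV equations. It has mass $\bar M$, radius at least $\bar R$, and central pressure at most $\bar P(0)$. ∎

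Applied to a GR star with $L=R_*$, the estimate (C4) gives $R_*^3\le o(R_*^3)$, uniformly for $M_*$ in compact subsets of $(0,\infty)$. The radii of such stars are therefore bounded, as used in the Corollary.

## Appendix D: Consistency tests

**Comparison with published equations.** After $\phi'$ is eliminated, Eqs. (3.4) and (3.5) of Ref. [13] reduce to our (6) and (5). Their central relation (3.18) is our (11), with their variable $x$ equal to $w_c/16$. The numerator of their radial scalar speed squared, Eq. (3.12), is a positive multiple of $D$.

**Weak-field limit.** Let $B\to1$ and $P/\epsilon\to0$ at fixed $w$. Equations (5) and (6) become $(1-w)\nu'=m/r^2$ and $(1-w)m=m_\epsilon$. For uniform density, $w$ is constant inside the star, $q=w(1-w)$ and $M=m_\epsilon(R)$. The fluid feels Newtonian gravity enhanced by a factor $(1-w)^{-2}$. At equal central pressure, therefore,

$$
M=(1-w)^3M_{\rm GR}.
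$$

Theorem 1, with $\eta=2q$, gives

$$
M\le(1-2w+2w^2)^{3/2}M_{\rm GR}.
$$

The two expressions agree at first order in $w$. The theorem is thus saturated at order $\lambda^2$ in this limit.
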